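\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Root Functions of the Tricomi Problem]
{On Completeness of Root Functions\\ of the Tricomi Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the spectral Tricomi problem for the equation of mixed type
$K(y)u_{xx}+u_{yy}+\lambda|K(y)|u=0$. Here $K(y)=\sgn y\,|y|^mk(y)$ with $m\ge0$ and
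$k$ a positive $C^2$ function, which covers the Lavrent'ev--Bitsadze, Tricomi,
Gellerstedt and Chaplygin equations. We prove that the root functions are complete in
$L^2$ over the whole mixed domain, with no condition on the shape or smoothness of its
bounded elliptic part. In particular, this settles the completeness question for the
operator $-\sgn y\,\partial_x^2-\partial_y^2$, whose resolvent has no non-real ray of
minimal growth. Such rays are replaced by an estimate near the imaginary axis and by
unique continuation in an additional variable.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Since the work of Keldysh \cite{Keld51}, most completeness theorems for
non-self-adjoint boundary value problems have followed one scheme. A vector orthogonal
to all root functions turns the adjoint resolvent into an entire function, and this
function vanishes if the resolvent is small along sufficiently many rays. For elliptic
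problems the rays are supplied by ellipticity with a parameter, see Agmon \cite{Agmo62}.

Much less is known for equations which change type. Their basic boundary value problem
was posed by Tricomi \cite{Tric23}. Let $K(y)$ have the sign of $y$. Let $\cD$ be a plane
domain bounded in $y>0$ by an arc $\sigma$ with ends $(0,0)$ and $(1,0)$, and in $y<0$ by
two characteristics issuing from these points. Denote by $\Gamma$ the characteristic
through the origin. The spectral problem reads
\begin{equation}\label{eq.T}
\left\{\begin{array}{rcll}
-K(y)u_{xx}-u_{yy}&=&\lambda\,|K(y)|\,u&\text{in }\cD,\\
u&=&0&\text{on }\sigma\cup\Gamma.
\end{array}\right.
\end{equation}
For $K=\sgn y$ it is the ordinary eigenvalue problem for the Lavrent'ev--Bitsadze
operator $-\sgn y\,\partial_x^2-\partial_y^2$.

Kal'menov \cite{Kalm77} proved in 1977 that this last problem has an eigenvalue.
Regions free of eigenvalues of Tricomi problems were found by Moiseev
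\cite{Mois88}, \cite{Mois89a} and by Sabitova \cite{Sabi15}. Lupo and Payne
\cite{LupoPayn00} obtained a principal eigenvalue for $-y\partial_x^2-\partial_y^2$, see
also the account in \cite{Fava11}.

Completeness has been studied mainly for the companion problem, in which $\lambda K$
stands in place of $\lambda|K|$. There the variables separate if the elliptic part is a
suitable sector, and the eigenfunctions turn out to be complete in the elliptic part but
not in the whole domain, see \cite{Pono77}, \cite{Mois88}, \cite{MoisMogi05}.
The short notes \cite{Mois89b} and \cite{Anti93} are also devoted to completeness and
incompleteness for the Lavrent'ev--Bitsadze equation, and Bimenov and Kal'menov
\cite{BimeKalm03} proposed a test for completeness. (We have not seen the full texts of
these three notes.) We know of no proof of completeness for \eqref{eq.T}, for any $K$
or any domain.

The difficulty is the following. A solution may grow like $\exp(x\Re\sqrt\lambda)$ along
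the hyperbolic part, and it returns through the elliptic part damped by
$\exp(-x\Re\sqrt{-\lambda})$. The two rates agree on the imaginary axis, and in the
right half-plane the growth prevails. Since the resolvent has order one, a half-plane is
just too wide for the Phragm\'en--Lindel\"of principle. Moreover, even in the left
half-plane the negative semi-axis is the only ray of minimal growth, see
Example~\ref{ex.rays}.

In this paper we show that the root functions of \eqref{eq.T} are nevertheless complete
in $L^2(\cD)$, see Theorems \ref{t.main} and \ref{t.chaplygin}. The main observation is
that, at an angle $\eps$ beyond the imaginary axis, only $O(\eps|\lambda|^{1/2})$ modes
are amplified, each by at most $\exp O(\eps|\lambda|^{1/2})$. An entire solution is
therefore bounded there by $\exp O(\eps^2|\lambda|)$. As this exponent is quadratic in
$\eps$, the solution has to be of exponential type in $\sqrt\lambda$. Its Fourier
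transform then solves an elliptic equation in three variables and has compact support in
the new one, so it vanishes. A separate uniqueness argument deals with the hyperbolic
part.

For $m>0$ the weight $|K|$ in \eqref{eq.T} is essential to the proof. We make no claim
about the equation $-yu_{xx}-u_{yy}=\lambda u$.

\section{Entire solutions of operator equations}

A root vector of an operator $T$ is a non-zero $u$ with $(T-\lambda)^ju=0$ for some
$\lambda\in\C$ and $j\ge1$. A system is complete if its linear span is dense. We write
$\gS_\beta$ for the class of compact operators whose $s$-numbers belong to
$\ell^\beta$. The following facts are classical, see
\cite[Ch.~XI, \S\S~6, 9]{DunfSchw63}.

\begin{thm}\label{t.classical}
Let $T$ be a closed densely defined operator in a Hilbert space, with
$(T-\lambda_0)^{-1}\in\gS_\beta$ for some $\lambda_0$. If $f$ is orthogonal to all root
vectors of $T^*$, then $(T-\lambda)^{-1}f$ extends to an entire function of order at
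most $\beta$.
\end{thm}

The next lemma bounds a holomorphic solution without any information on the location of
the spectrum. It combines a Schur complement with Jensen's inequality. Finite-dimensional
reductions of this kind are familiar in the theory of operator pencils,
cf.~\cite{Mark88}.

\begin{lem}\label{l.schur}
Let $A(\vartheta)$, $|\vartheta|<1$, be a holomorphic family of bounded operators in a
Hilbert space $V$, and let $V_0\subset V$ be a closed subspace of codimension at most
$n$. Suppose that, for some $Q\ge2$ and all $\vartheta$,
$$
\|A(\vartheta)\|\le Q,\qquad \|A(0)^{-1}\|\le Q,\qquad
|(A(\vartheta)v,v)|\ge Q^{-1}\|v\|^2\quad(v\in V_0).
$$
Then every holomorphic function $w(\vartheta)$ with values in $V$ satisfies
$$
\sup_{|\vartheta|\le1/2}\|w(\vartheta)\|\le
Q^{25n+15}\sup_{|\vartheta|<1}\|A(\vartheta)w(\vartheta)\|.
$$
\end{lem}

\begin{proof}
We may assume that the codimension equals $n$ and that $g=Aw$ satisfies $\|g\|\le1$.
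Write $A=(A_{ij})$ with respect to $V=V_0\oplus V_0^\perp$. By the Lax--Milgram lemma,
$\|A_{00}^{-1}\|\le Q$. Put
$$
B=A_{11}-A_{10}A_{00}^{-1}A_{01},\qquad d=\det B.
$$
Then $\|B\|\le Q^4$ and $|d|\le Q^{4n}$. As $B(0)^{-1}$ is a block of $A(0)^{-1}$, we
also have $|d(0)|\ge Q^{-n}$. From
$$
Bw_1=g_1-A_{10}A_{00}^{-1}g_0,\qquad w_0=A_{00}^{-1}(g_0-A_{01}w_1)
$$
and Cramer's rule we get $\|d\,w\|\le Q^{4n+3}$. Thus
$\log^+\|w\|\le\log(Q^{4n+3}/|d|)$. By Jensen's inequality the mean of the right-hand
side over $|\vartheta|=3/4$ is at most $(5n+3)\log Q$. The function $\log^+\|w\|$ is
subharmonic, and the Poisson kernel of this circle does not exceed $5$ for
$|\vartheta|\le1/2$. This gives the assertion.
\end{proof}

We use the Phragm\'en--Lindel\"of principle in the usual form: a function of order at
most $\beta$ in a sector of opening less than $\pi/\beta$ is bounded by its supremum on
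the sides.

\begin{lem}\label{l.PL}
Let $U$ be an entire function of order at most $1$ with values in a Hilbert space,
bounded on the negative semi-axis. Suppose that, for some $c,C>0$,
\begin{equation}\label{eq.quadratic}
\log\|U(\lambda)\|\le C\Big(1+|\lambda|^{1/2}+\frac{(\Re\lambda)^2}{|\lambda|}\Big)
\qquad\text{if }0\le\Re\lambda<c\,|\Im\lambda|.
\end{equation}
Then $\log\|U(\lambda)\|\le C'(1+|\lambda|^{1/2})$ in all of $\C$.
\end{lem}

\begin{proof}
For small $\delta>0$ the function $e^{-2C\delta\lambda}U(\lambda)$ is bounded on the two
rays $\Re\lambda=\delta|\lambda|$. They enclose a sector of opening less than $\pi$, so
it is bounded on the positive semi-axis as well. Hence, for every $\delta>0$, the function
$e^{-\delta\lambda-2C\sqrt\lambda}U(\lambda)$ is bounded on the positive semi-axis. On the
imaginary axis its norm is at most $e^C$. It is therefore bounded in both right
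quadrants, and by the maximum principle its norm is at most $e^C$ for $\Re\lambda\ge0$.
Let $\delta\to0$. In the two left quadrants apply the Phragm\'en--Lindel\"of principle to
$e^{-2C\sqrt{-\lambda}}U(\lambda)$.
\end{proof}

\section{The Tricomi problem}

Fix $m\ge0$ and a real bounded measurable function $b(y)$ of compact support. Until
Section~\ref{s.chaplygin} we work with the operator
$$
Lu=-\sgn y\,|y|^mu_{xx}-u_{yy}+b(y)u.
$$
Put $\alpha=1/(m+2)\in(0,1/2]$ and $z(y)=2\alpha|y|^{1/(2\alpha)}$. In $y<0$ the
characteristics are the curves $x\pm z(y)=\mathrm{const}$. Set
$$
J=(0,1)\times\{0\},\qquad \cG=\{y<0,\ x<1-z(y)\},\qquad \cD_-=\cG\cap\{x>z(y)\}.
$$
Let $\cD_+$ be any bounded open subset of $\{y>0\}$ such that
$\cD=\cD_+\cup J\cup\cD_-$ is open. We write $\sigma=\partial\cD_+\setminus J$ and
$\Gamma=\cG\cap\{x=z(y)\}$.

The basic space is $H=L^2(\cD,|y|^mdx\,dy)=H_+\oplus H_-$, where the signs refer to
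restriction to $\cD_\pm$. Let $V$ be the completion of
$\{v_+:v\in C^\infty_{\mathrm{comp}}(\cD)\}$ in the norm
$$
\|v\|_V^2=\int_{\cD_+}(y^m|v_x|^2+|v_y|^2)\,dx\,dy.
$$
Its elements are extended by zero to the half-plane $y>0$. Since $\cD_+$ is bounded,
they are continuous in $y\ge0$ with values in $L^2(\R)$, the embedding
$\iota:V\to H_+$ is bounded, and multiplication by $e^{ax}$ has norm at most
$Ce^{C|a|}$ in $V$. The trace $\gamma v=v(\cdot,0)$ is supported in $[0,1]$.

\begin{defn}\label{d.solution}
Let $u,f\in H$ be extended by zero to the plane. We write $Tu=f$ if

1) $u_+\in V$;

2) $u$ is continuous in $y\in\R$ with values in $L^2(\R)$;

3) $Lu=|y|^mf$ in the sense of distributions in $\cD\cup\cG$.
\end{defn}

Condition 1) expresses the boundary condition on $\sigma$. The one on $\Gamma$ is
contained in 3), for a solution which vanishes on a characteristic can be continued
across it by zero. In particular, any $u\in C^2(\overline\cD)$ which vanishes on
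$\sigma\cup\Gamma$ and solves $Lu=|y|^mf$ satisfies $Tu=f$. By the root functions of the
Tricomi problem we mean the root vectors of $T$.

We need some facts on ordinary differential equations. Let $\psi(t)$ be the multiple of
$t^\alpha\mathsf K_\alpha(t)$ with $\psi(0)=1$, where $\mathsf K_\alpha$ is the Macdonald
function. It has no zeros in $\Re t\ge0$, and there
$|\psi(t)|\asymp(1+|t|)^{\alpha-1/2}e^{-\Re t}$. The function $\psi(z(y)\sqrt\zeta)$
solves $\phi''=\zeta|y|^m\phi$ on each semi-axis. Its derivative at $y=\pm0$ equals
$\mp c_\alpha\zeta^\alpha$ with a constant $c_\alpha>0$. All powers are principal values.

For $s>0$ put $\cE_s(\phi)=\int_0^\infty(|\phi'|^2+sy^m|\phi|^2)\,dy$. Then
\begin{equation}\label{eq.trace}
c_\alpha s^\alpha|\phi(0)|^2\le\cE_s(\phi),\qquad
\int_0^\infty|\phi|^2dy\le Cs^{-2\alpha}\cE_s(\phi).
\end{equation}
Indeed, $\psi(z(y)\sqrt s)$ minimises $\cE_s$ under the condition $\phi(0)=1$, and the
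second inequality follows from the case $s=1$ by scaling. By the Fourier transform in
$x$, the first inequality shows that $\gamma:V\to H^\alpha(\R)$ is bounded.

Write $\rho(\zeta)=\Re\sqrt\zeta$ and $\gh=L^2((-\infty,0),|y|^mdy)$. Note that
$\rho(\zeta)^2=(|\zeta|+\Re\zeta)/2$ is a subadditive function of $\zeta$.

\begin{lem}\label{l.ode}
For $\rho(\zeta)$ large, the equation $-e''+(b+\zeta|y|^m)e=0$ has a solution $e_\zeta$
on $y\le0$, holomorphic in $\zeta$, such that $e_\zeta(0)=1$ and, uniformly in $\zeta$
and $y$,
\begin{gather}
|e_\zeta(y)|\asymp(1+z(y)|\zeta|^{1/2})^{\alpha-1/2}e^{-z(y)\rho(\zeta)},\qquad
\|e_\zeta\|_\gh^2\le C|\zeta|^{\alpha-1/2},\label{eq.e}\\
\mu(\zeta):=e_\zeta'(0)=c_\alpha\zeta^\alpha+O(1).\label{eq.mu}
\end{gather}
\end{lem}

\begin{proof}
Let $e^0(y)=\psi(z(y)\sqrt\zeta)$. The product $e^0h$ is a solution if $h=1$ to the left
of the support of $b$ and
$$
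h'(y)=\int_{-\infty}^y\Big(\frac{e^0(y')}{e^0(y)}\Big)^2b(y')h(y')\,dy'.
$$
For $y'<y\le0$ we have $z(y')-z(y)\ge z(y'-y)$, so the squared quotient is
$O(e^{-2z(y'-y)\rho(\zeta)})$. Its integral is $O(\rho(\zeta)^{-2\alpha})$. For large
$\rho(\zeta)$ successive approximations converge, and both $h-1$ and $h'$ are
$O(\rho(\zeta)^{-2\alpha})$. Take $e_\zeta=e^0h/h(0)$. The bound in $\gh$ follows from
the pointwise one, since $|y|^mdy$ is a constant multiple of $z^{1-2\alpha}dz$.
\end{proof}

If $\phi(0)=0$, then
$\int|\phi|^2\le\delta^2\int|\phi'|^2+\delta^{-m}\int|y|^m|\phi|^2$ on any interval
$(y_0,0)$ and for any $\delta>0$. So we can fix $\Lambda>0$ such that, on all these
intervals,
\begin{equation}\label{eq.Lambda}
\int\big(|\phi'|^2+(b+\Lambda|y|^m)|\phi|^2\big)dy\ge
\frac12\int\big(|\phi'|^2+|y|^m|\phi|^2\big)dy.
\end{equation}
Let $S=|y|^{-m}(-\partial_y^2+b)$ be the self-adjoint operator in $\gh$ with the
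condition $\phi(0)=0$. Fix $\rho_0$ so large that $\rho_0^2\ge\Lambda+1$ and
Lemma~\ref{l.ode} applies for $\rho(\zeta)\ge\rho_0$. For such $\zeta$ we have
$\rho(\zeta-\Lambda)\ge1$, whence $|\nu^2+\zeta-\Lambda|\ge\max(1,\nu)$ for $\nu\ge0$.
Thus $(S+\zeta)^{-1}:\gh\to\gh$ and $\partial_y(S+\zeta)^{-1}:\gh\to L^2$ are uniformly
bounded. Green's formula gives
\begin{equation}\label{eq.green}
\big((S+\zeta)^{-1}\phi\big)'(0)=-\int_{-\infty}^0\phi\,e_\zeta\,|y|^mdy.
\end{equation}

Denote by $\hat u(p)=\int e^{-px}u\,dx$ the Laplace transform in $x$. We call $a>0$
\emph{admissible} for $\lambda$ if $a^2\ge\rho(\lambda)^2+\rho_0^2$. By subadditivity,
$\zeta=p^2-\lambda$ then satisfies $\rho(\zeta)\ge\rho_0$ for $\Re p\ge a$. For
$\tau\in L^2(0,1)$ and $f\in H_-$ we set, in this half-plane,
\begin{align*}
\widehat{P_\lambda\tau}&=\hat\tau\,e_\zeta,&
\widehat{Z_\lambda f}&=(S+\zeta)^{-1}\hat f,\\
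\widehat{M_\lambda\tau}&=\mu(\zeta)\hat\tau,&
\widehat{N_\lambda f}&=\int_{-\infty}^0\hat f\,e_\zeta\,|y|^mdy.
\end{align*}
These are convolutions in $x$ with kernels supported in $x\ge0$. They do not depend on
$a$ and are entire in $\lambda$. By \eqref{eq.e},
\begin{equation}\label{eq.N}
\|e^{-ax}N_\lambda f\|_{L^2(\R)}\le C\|f\|_H
\end{equation}
for all $\lambda$ and all admissible $a$. By \eqref{eq.mu}, the formula
$$
q_\lambda(u,v)=\int_{\cD_+}\big(y^mu_x\bar v_x+u_y\bar v_y+(b-\lambda y^m)u\bar v\big)
dx\,dy+\langle M_\lambda\gamma u,\gamma v\rangle
$$
defines an entire family of bounded forms on $V$. Here $\langle\cdot,\cdot\rangle$
extends the scalar product of $L^2(\R)$. The following reduction to the elliptic part is
a variational version of the one used by Tricomi.

\begin{lem}\label{l.reduction}
The equality $(T-\lambda)u=f$ holds if and only if $u_+\in V$,
$u_-=P_\lambda\gamma u_++Z_\lambda f_-$ in $\cD_-$, and
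\begin{equation}\label{eq.weak}
q_\lambda(u_+,v)=(f_+,v)_H+\langle N_\lambda f_-,\gamma v\rangle
\qquad\text{for all }v\in V.
\end{equation}
\end{lem}

\begin{proof}
Let $u_+\in V$, $\tau=\gamma u_+$ and $u^0=P_\lambda\tau+Z_\lambda f_-$. The function
$e^{-ax}u^0$ is continuous in $y\le0$ with values in $L^2(\R)$, and $u^0(\cdot,0)=\tau$.
Moreover, $u^0$ vanishes for $x<0$ and solves $(L-\lambda|y|^m)u^0=|y|^mf_-$ in $y<0$.
This equation is strictly hyperbolic and $f_-=0$ for $x<z(y)$. Hence $u^0=0$ for
$x<z(y)$ by finite speed of propagation.

Suppose $(T-\lambda)u=f$. Then $v=u-u^0$ solves the homogeneous equation in $\cG$ and
vanishes for $x<0$ and for $y=0$. We claim that $v=0$ in $\cG$. After a convolution in
$x$ with a smooth kernel supported in $x>0$ we may assume that $v$ is smooth in $x$. Let
$(y_0(x),0)$ be the section of $\cG$, so that $y_0'=|y_0|^{-m/2}$, and put
$$
E(x)=\int_{y_0}^0\big(|y|^m|v_x|^2+|v_y|^2+(b+\Lambda|y|^m)|v|^2\big)dy.
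$$
The equation gives
$$
E'=2\Re\Big((\lambda+\Lambda)\int_{y_0}^0|y|^mv\bar v_x\,dy\Big)
-y_0'\Big[\big||y|^{m/2}v_x+v_y\big|^2+(b+\Lambda|y|^m)|v|^2\Big]_{y=y_0}.
$$
By \eqref{eq.Lambda}, $E'\le C(1+y_0')E$ on $(0,1)$. Since $E(0)=0$, the claim follows.

It remains to decide when the function equal to $u_+$ in $\cD_+$ and to $u^0$ in $\cD_-$
solves the equation in $\cD$. By \eqref{eq.green}, $u^0_y$ tends to
$M_\lambda\tau-N_\lambda f_-$ in the sense of distributions in $x$ as $y\to-0$. Test the
equation with $v\in C^\infty_{\mathrm{comp}}(\cD)$ and integrate by parts on each side of
$J$. The two terms $\pm\langle\tau,v_y(\cdot,0)\rangle$ cancel, and what is left is
\eqref{eq.weak}.
\end{proof}

\section{The order of the resolvent}

For real $a$ put $q_{\lambda,a}(w,v)=q_\lambda(e^{ax}w,e^{-ax}v)$. Let $a_1$ be
admissible for $\lambda$, and write $\tau=\gamma w$ and $\phi_\xi(y)=\hat w(i\xi,y)$.
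Plancherel's formula yields
\begin{equation}\label{eq.conj}
\begin{split}
q_{\lambda,a}(w,w)={}&\frac1{2\pi}\int_\R\int_0^\infty
\Big(|\phi_\xi'|^2+\big(b-((a+i\xi)^2+\lambda)y^m\big)|\phi_\xi|^2\Big)dy\,d\xi\\
&+\frac1{2\pi i}\int_{\Re p=a_1}\mu(p^2-\lambda)\,\hat\tau(p-a)\,
\overline{\hat\tau(a-\bar p)}\,dp.
\end{split}
\end{equation}
At $p=a+i\xi$ the last integrand equals $\mu(p^2-\lambda)|\phi_\xi(0)|^2$.

\begin{lem}\label{l.negative}
For all large negative $\lambda$ the resolvent $R(\lambda)=(T-\lambda)^{-1}$ exists, the
map $f\mapsto(R(\lambda)f)_+$ is bounded from $H$ to $V$, and
$$
\|(R(\lambda)f)_+\|_H\le C|\lambda|^{-1/2}\|f\|_H.
$$
\end{lem}

\begin{proof}
Take $a=a_1=\rho_0$ and $s=\xi^2+|\lambda|-\rho_0^2$. As $\alpha\le1/2$, we have
$\Re\zeta^\alpha\ge0$, and so $\Re\mu\ge-C$. By \eqref{eq.conj} and \eqref{eq.trace},
$$
\Re q_{\lambda,a}(w,w)\ge\frac1{2\pi}\int(1-Cs^{-\alpha})\,\cE_s(\phi_\xi)\,d\xi
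\ge\frac12\|w\|_V^2+\frac{|\lambda|}4\|w\|_H^2.
$$
By \eqref{eq.N} the right-hand side of \eqref{eq.weak} is a functional of norm at most
$C\|f\|_H$, uniformly in $\lambda<0$. Now apply the Lax--Milgram lemma and
Lemma~\ref{l.reduction}.
\end{proof}

Thus $T$ is closed. It is densely defined, since its domain contains
$C^\infty_{\mathrm{comp}}(\cD\setminus J)$. Fix a large negative $\lambda_0$, and let $X$
denote the reflection $x\mapsto1-x$.

\begin{lem}\label{l.schatten}
The operator $R(\lambda_0)$ belongs to $\gS_\beta$ for every $\beta>1$. The operator
$XT^*X$ is the operator of the Tricomi problem in the domain $X\cD$.
\end{lem}

\begin{proof}
We omit the index $\lambda_0$ and write $q(u,v)=(Au,v)_V$. Define $F,F':V\to H$ by
$Fv=(v,P\gamma v)$ and $F'v=(v,XPX\gamma v)$, the second components being restricted to
$\cD_-$. The convolution kernels of $P$, $Z$, $M$, $N$ are real, and $X\cD_-=\cD_-$.
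After restriction to $J$ and $\cD_-$ we therefore have $N^*=XPX$, $Z^*=XZX$ and
$M^*=XMX$. Lemma~\ref{l.reduction} gives
$$
R(\lambda_0)=Z+FA^{-1}(F')^*.
$$
Passing to the domain $X\cD$ and conjugating by $X$ interchanges $F$ and $F'$ and
replaces $Z$, $A$ by $Z^*$, $A^*$. This proves the second assertion.

Enclose $\cD_+$ in a rectangle with one side on $y=0$, and impose the Dirichlet condition
on the three other sides. There the variables in the quotient $\|v\|_V^2/\|v\|_H^2$
separate. Since $y^m$ is bounded, the eigenvalues are at least $c(j^2+k^2)$ with
$j,k\ge1$. By the minimax principle, $\iota\in\gS_{2\beta}$. Next, \eqref{eq.e} shows that
$\|P\tau\|_{H_-}\le C\|\tau\|_{H^{\alpha-1/2}}$ for $\tau$ supported in $[0,1]$. On such
functions the embedding $H^\alpha\to H^{\alpha-1/2}$ has $s$-numbers $O(j^{-1/2})$. Hence
$F,F'\in\gS_{2\beta}$ and $FA^{-1}(F')^*\in\gS_\beta$.

By the uniqueness argument of Lemma~\ref{l.reduction}, $Zf$ does not change in $\cD_-$
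if $S$ is replaced by the Dirichlet operator $S_1$ on the interval $\{y<0,\ z(y)<2\}$.
The eigenvalues of $S_1-\lambda_0$ are $\nu_k^2$ with $\nu_k\ge ck$. So $Z$ is a
compression of the orthogonal sum of the Volterra operators in $L^2(0,1)$ with kernels
$\nu_k^{-1}\sin\nu_k(x-x')$. The $k$-th of them is $(2i\nu_k)^{-1}$ times the difference
of two operators unitarily equivalent to integration, whose $s$-numbers are $O(1/j)$.
Its norm in $\gS_\beta$ is thus $O(1/k)$, and $Z\in\gS_\beta$.
\end{proof}

\section{Growth near the imaginary axis}

Throughout this section
\begin{equation}\label{eq.range}
\lambda=-r^2(2i+\theta),\qquad|\theta|\le5\eps,\qquad
r^{-1/2}\le\eps\le\eps_0,\qquad r\ge r_0,
\end{equation}
where $\theta$ is complex, $\eps_0$ is small and $r_0$ is large. Constants do not depend
on $r$, $\eps$ or $\theta$.

\begin{lem}\label{l.coercive}
The estimate
\begin{equation}\label{eq.coercive}
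|q_{\lambda,a}(w,w)|\ge(20r)^{-1}\|w\|_V^2
\end{equation}
holds in each of the following cases:

1) $a=r$, $\theta=\eps$ and $w\in V$;

2) $a=(1-10\eps)r$, $|\theta|\le5\eps$ and $w\in V_0$, where $V_0\subset V$ is a closed
subspace of codimension at most $C\eps r$ which does not depend on $\theta$.
\end{lem}

\begin{proof}
Write $p=r(\omega+i\eta)$. In the strip $|\omega-1|\le10\eps$ we have
\begin{equation}\label{eq.zeta}
\zeta=p^2-\lambda=r^2\big[(1+\eta)(1-\eta+2i)+O(\eps(1+|\eta|))\big].
\end{equation}

\emph{Step 1. The integrand on the line $\Re p=a$.}
Here $\omega=a/r$ and $\xi=r\eta$. Put $t=1-\eps$. We multiply \eqref{eq.conj} by $1-it$
and take real parts. The coefficient of $y^m|\phi_\xi|^2$ becomes
$$
s=\Re\big[(1-it)(-p^2-\lambda)\big]
=r^2\big[(\eta-t\omega)^2+(1+t^2)(1-\omega^2)-\eps^2+\Re((1-it)\theta)\big].
$$
The sum of the last three terms in the bracket equals $\eps-\eps^2$ in case 1), and it is
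at least $10\eps-\eps^2-5\sqrt2\,\eps$ in case 2). So in both cases
\begin{equation}\label{eq.s}
s\ge r^2\big[(\eta-t\omega)^2+\eps/2\big]\ge\max\big(\eps\xi^2/4,\ r^{3/2}/2\big).
\end{equation}

Put $\delta=1-t\sin\pi\alpha$, so that $\delta\ge\eps$. We claim that
\begin{equation}\label{eq.symbol}
\Re\big[(1-it)\zeta^\alpha\big]\ge-(1-\delta)s^\alpha.
\end{equation}
If $\eta\ge-1/2$, then $\Im\zeta>0$ by \eqref{eq.zeta}. Hence $\zeta^\alpha$ lies in the
first quadrant and the left-hand side is non-negative. If $\eta<-1/2$, put
$d=1-\eta>3/2$. Then $\sqrt{d^2+4}\le d+1$, and
$$
r^{-2}(s-|\zeta|)\ge d^2-|d-2|(d+1)-C\eps d\ge d/2-C\eps d\ge0.
$$
Now \eqref{eq.symbol} follows from $\Re\zeta^\alpha\ge0$ and
$\Im\zeta^\alpha\ge-|\zeta|^\alpha\sin\pi\alpha$.

By \eqref{eq.symbol} and the first inequality \eqref{eq.trace},
$$
\cE_s(\phi_\xi)+\Re\big[(1-it)c_\alpha\zeta^\alpha\big]|\phi_\xi(0)|^2
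\ge\delta\,\cE_s(\phi_\xi).
$$
The potential $b$ and the remainder in \eqref{eq.mu} contribute at most
$Cs^{-\alpha}\cE_s\le Cr^{-3\alpha/2}\cE_s$. This is less than $\delta\cE_s/2$ for large
$r$. Indeed, $\delta\ge r^{-1/2}$ if $\alpha=1/2$, and
$\delta\ge1-\sin\pi\alpha>0$ otherwise.

Let $q^\circ(w)$ be the expression \eqref{eq.conj} in which the last integral is taken
over some part of the line $\Re p=a$ on which $\rho(\zeta)\ge\rho_0$. The above estimates
and \eqref{eq.s} give
\begin{equation}\label{eq.qcirc}
\sqrt2\,|q^\circ(w)|\ge\Re\big[(1-it)q^\circ(w)\big]
\ge\frac{\delta\eps}8\|w\|_V^2\ge\frac1{8r}\|w\|_V^2.
\end{equation}

\emph{Step 2. Case 1).}
Here $\rho(\lambda)^2=r^2(\sqrt{4+\eps^2}-\eps)/2\le r^2(1-\eps/4)$, so $a=r$ is
admissible. We may take $a_1=a$, and \eqref{eq.qcirc} implies \eqref{eq.coercive}.

\emph{Step 3. Case 2).}
Now $\rho(\lambda)^2\le r^2(1+5\eps)$, and $a_1=(1+5\eps)r$ is admissible. Suppose that
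$a\le\Re p\le a_1$ and $|1+\eta|\ge C_0\eps$, with $C_0$ large. By \eqref{eq.zeta},
$$
|\Im\zeta|\ge r^2|1+\eta|,\qquad|\zeta|\le Cr^2|1+\eta|\,(1+|1+\eta|).
$$
Consequently
$\rho(\zeta)\ge|\Im\zeta|/(2|\zeta|^{1/2})\ge cr\sqrt\eps\ge\rho_0$.

We can therefore move the two half-lines $|1+\eta|\ge C_0\eps$ of the contour in
\eqref{eq.conj} to $\Re p=a$. This is justified for smooth $\tau$ by the decay of
$\hat\tau$, and then for all $w\in V$ by continuity. We obtain
$q_{\lambda,a}(w,w)=q^\circ(w)+I$, where $I$ is the integral over three sides of a
rectangle. These lie within a distance $h=C_1\eps r$ of the point $a-ir$, with
$C_1\ge1$. On them both $p-a$ and $a-\bar p$ are within the distance $h$ of $-ir$.

Let $n=\lceil8h\rceil$ and define $V_0$ by the conditions
$$
\int_0^1x^je^{irx}\,\gamma w(x)\,dx=0,\qquad j=0,\dots,n-1.
$$
If $w\in V_0$ and $|p'+ir|\le h$, then Taylor's formula for $e^{-(p'+ir)x}$ gives
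$$
|\hat\tau(p')|\le\frac{h^n}{n!}\,e^h\|\tau\|_{L^2}\le e^{h-n}\|\tau\|_{L^2}
\le Ce^{-7h}\|w\|_V.
$$
Hence $|I|\le Cr^2e^{-14h}\|w\|_V^2$. As $h\ge\sqrt r$, this estimate and
\eqref{eq.qcirc} prove \eqref{eq.coercive} for large $r$.
\end{proof}

\begin{thm}\label{t.growth}
Suppose that $f\in H$ and that $u(\lambda)=R(\lambda)f$ is entire. Then
$(T-\lambda)u(\lambda)=f$ and
$$
\log\|u_+(\lambda)\|_H\le C(1+|\lambda|^{1/2})
$$
for all $\lambda\in\C$.
\end{thm}

\begin{proof}
The identity $u(\lambda)=R(\lambda_0)(f+(\lambda-\lambda_0)u(\lambda))$ extends to all
$\lambda$ by continuity. It proves the first assertion and shows that $u_+$ is entire
with values in $V$.

Fix $r$ and $\eps$ as in \eqref{eq.range}, and put $a=(1-10\eps)r$. Let
$\theta=\eps+4\eps\vartheta$ with $|\vartheta|<1$, and let $A(\vartheta)$ be the operator
of the form $q_{\lambda,a}$ in $V$. Formula \eqref{eq.conj} with $a_1=(1+5\eps)r$ gives
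$\|A(\vartheta)\|\le Cr^2e^{C\eps r}$, because $a_1-a=15\eps r$. The forms
$q_{\lambda,a}$ and $q_{\lambda,r}$ differ by conjugation with $e^{10\eps rx}$. So case 1)
of Lemma~\ref{l.coercive} gives $\|A(0)^{-1}\|\le Cre^{C\eps r}$. Since
$\eps r\ge\sqrt r$, case 2) shows that Lemma~\ref{l.schur} applies with
$$
n\le C\eps r,\qquad\log Q\le C\eps r.
$$
Take $w=e^{-ax}u_+(\lambda)$. By \eqref{eq.weak} and \eqref{eq.N},
$\|Aw\|_V\le e^{Cr}$. We conclude that
$$
\log\|u_+(\lambda)\|_V\le C(r+\eps^2r^2)\qquad\text{if }|\theta-\eps|\le2\eps.
$$

Given $\lambda$ with $\Im\lambda=-2r^2$ and $0\le\Re\lambda\le\eps_0r^2$, choose
$\eps=\max(r^{-1/2},r^{-2}\Re\lambda)$. Then $\theta\in[-\eps,0]$, and we obtain
\eqref{eq.quadratic} for $U=u_+$ and $\Im\lambda<0$. As $T$ commutes with complex
conjugation, the same argument applied to $\bar f$ covers $\Im\lambda>0$.

The resolvent is regular on $f$ precisely when $f$ is orthogonal to the root vectors of
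$T^*$. So $u_+$ has order at most $1$, by Theorem~\ref{t.classical} and
Lemma~\ref{l.schatten}. It is bounded on the negative semi-axis by
Lemma~\ref{l.negative}. Lemma~\ref{l.PL} completes the proof.
\end{proof}

\section{Completeness of root functions}

An entire function of order $1/2$ may well decay along one ray, so
Theorem~\ref{t.growth} does not by itself force $u_+$ to vanish. We use the differential
equation once more and turn the parameter into an additional variable, a device which
goes back to Agmon \cite{Agmo62}.

\begin{lem}\label{l.elliptic}
If $R(\lambda)f$ is entire, then $f_+=0$, and $N_\lambda f_-=0$ on $(-\infty,1)$ for all
$\lambda$.
\end{lem}

\begin{proof}
The function $\kappa\mapsto u_+(-\kappa^2)$ with values in $H_+$ is of exponential type
by Theorem~\ref{t.growth}. It is square integrable on $\R$ by Lemma~\ref{l.negative}.
The Paley--Wiener theorem yields
$$
u_+(-\kappa^2)=\int_\R e^{-i\kappa t}W(t)\,dt,
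$$
where $W\in L^2(\R,H_+)$ vanishes for large $|t|$. From
$(L+\kappa^2y^m)u_+=y^mf_+$ we get
$$
-y^m(W_{xx}+W_{tt})-W_{yy}+bW=y^mf_+\otimes\delta_0(t)\qquad\text{in }\cD_+\times\R,
$$
$\delta_0$ being the Dirac measure. For $t\ne0$ this is a homogeneous elliptic equation
with smooth real principal part and bounded potential. A solution of such an equation
which vanishes on an open set vanishes on the whole connected component, see
\cite[\S~17.2]{Horm85}. Every component of $\cD_+\times(\R\setminus\{0\})$ contains
points with large $|t|$. Hence $W=0$ almost everywhere and $u_+\equiv0$.

It follows that $f_+=0$. Now \eqref{eq.weak} shows that $N_\lambda f_-=0$ on $(0,1)$.
This locally square integrable function also vanishes for $x<0$.
\end{proof}

\begin{lem}\label{l.hyperbolic}
If $f\in H_-$ and $N_\lambda f=0$ on $(-\infty,1)$ for all $\lambda$, then $f=0$.
\end{lem}

\begin{proof}
The vector field $\partial_p+2p\,\partial_\lambda$ annihilates $\zeta=p^2-\lambda$.
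Applying it to the definition of $N_\lambda$ we find
$$
N_\lambda(xf)=xN_\lambda f-2\,\partial_x\partial_\lambda N_\lambda f.
$$
So the hypothesis is inherited by $xf$, and hence by $\chi f$ for every polynomial
$\chi(x)$. By \eqref{eq.N} and approximation the same holds for every bounded measurable
$\chi(x)$. Thus $N_0(\chi f)$ is supported in $[1,\infty)$, and \eqref{eq.N} implies
$$
|\widehat{N_0(\chi f)}(p)|\le Ce^{-\Re p}\|\chi f\|_H\qquad\text{for }\Re p\ge\rho_0+1,
$$
with $C$ independent of $\chi$.

Fix $0<x_0<x_1<1$ and put $\phi=\int_{x_0}^{x_1}f(x,\cdot)\,dx\in\gh$. For each $p$ take
$\chi=e^{px}$ on $(x_0,x_1)$ and $\chi=0$ elsewhere. With $\zeta=p^2$ we obtain
\begin{equation}\label{eq.small}
g(\zeta):=\int_{-\infty}^0\phi\,e_\zeta|y|^mdy=O\big(e^{-(1-x_1)\rho(\zeta)}\big).
\end{equation}

We finish as in Bennewitz's proof of the local Borg--Marchenko theorem \cite{Benn01}.
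Let $v_\zeta$ solve
$$
-v''+(b+\zeta|y|^m)v=|y|^m\phi,\qquad v(0)=v'(0)=0.
$$
On bounded intervals it is an entire function of $\zeta$ of order at most $1/2$. By
\eqref{eq.green},
$$
v_\zeta=(S+\zeta)^{-1}\phi-g(\zeta)\varphi_\zeta,\qquad
\varphi_\zeta(y)=e_\zeta(y)\int_y^0e_\zeta(y')^{-2}dy'.
$$
Let $\ell<1-x_1$. On the interval $I=\{y<0,\ z(y)<\ell\}$ estimate \eqref{eq.e} gives
$|\varphi_\zeta|\le C|\zeta|^{1/2}e^{\ell\rho(\zeta)}$. Since $S$ is self-adjoint,
\eqref{eq.small} shows that $v_\zeta\to0$ in $L^2(I,|y|^mdy)$ as $\zeta\to\pm i\infty$.
By the theorems of Phragm\'en--Lindel\"of and Liouville, $v_\zeta=0$ on $I$. Hence
$\phi=0$ for $z(y)<1-x_1$. As $x_0$ and $x_1$ are arbitrary, $f=0$ almost everywhere in
$\cD_-$.
\end{proof}

The two lemmas lead to our main result.

\begin{thm}\label{t.main}
The operator $T$ has discrete spectrum, and its root functions are complete in $H$.
\end{thm}

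\begin{proof}
The resolvent is compact by Lemma~\ref{l.schatten}. If $f$ is orthogonal to the root
vectors of $T^*$, then $R(\lambda)f$ is entire, and Lemmas \ref{l.elliptic} and
\ref{l.hyperbolic} give $f=0$. So the root vectors of $T^*$ are complete, whatever the
domain $\cD_+$. Apply this to $X\cD$ and use the second assertion of
Lemma~\ref{l.schatten}.
\end{proof}

Completeness passes to stronger norms by the argument used in the proof of
Theorem~3.2 of \cite{ShlaTark13}, where it is traced to Agranovich.

\begin{cor}\label{c.spaces}
The root functions are complete in the domain of $T$ with the graph norm and in the
unweighted space $L^2(\cD)$. Their restrictions to $\cD_+$ are complete in $V$.
\end{cor}

\begin{proof}
The operator $R(\lambda_0)$ is an isomorphism of $H$ onto the domain of $T$, and it
preserves the span of the root functions. This gives the first statement. By
Lemma~\ref{l.reduction} the domain is continuously embedded into $L^2(\cD)$. It is dense
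there, for it contains $C^\infty_{\mathrm{comp}}(\cD\setminus J)$. Finally, $u\mapsto u_+$
maps the domain continuously to $V$. In the notation of Lemma~\ref{l.schatten} the range
contains $A^{-1}\iota^*H_+$, which is dense because $\iota$ is injective.
\end{proof}

\section{Chaplygin type equations}\label{s.chaplygin}

We return to problem \eqref{eq.T}. Its hyperbolic part is bounded by the characteristics
$x=z_K(y)$ and $x=1-z_K(y)$, where $z_K(y)=\int_y^0|K|^{1/2}dy'$. The elliptic part is an
arbitrary bounded open set as before. Solutions are understood as in
Definition~\ref{d.solution}, with $z_K$ and $|K|$ in place of $z$ and $|y|^m$.

\begin{thm}\label{t.chaplygin}
Let $K(y)=\sgn y\,|y|^mk(y)$, where $m\ge0$ and $k$ is a positive $C^2$ function on a
neighbourhood of the projection of $\overline\cD$ to the $y$-axis. Then problem
\eqref{eq.T} has discrete spectrum. Its root functions are complete in
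$L^2(\cD,|K|\,dx\,dy)$ and in $L^2(\cD)$. In particular, there are infinitely many
eigenvalues.
\end{thm}

\begin{proof}
We may take $k$ to be positive and of class $C^2$ on all of $\R$. We use the
Liouville--Langer substitution. Put $Y(y)=y\,g(y)$, where
$$
g(y)=\Big(\frac{m+2}2\int_0^1t^{m/2}k(ty)^{1/2}dt\Big)^{2/(m+2)}.
$$
Then $|Y|^m(Y')^2=|K|$, and $Y'=k^{1/2}g^{-m/2}$ is a positive $C^2$ function. For
$u=(Y')^{-1/2}\tilde u(x,Y)$ we have
$$
-Ku_{xx}-u_{yy}-\lambda|K|u=(Y')^{3/2}\big(L-\lambda|Y|^m\big)\tilde u.
$$
Here $L$ acts in the variables $(x,Y)$ and has the real continuous potential
$b=-(Y')^{-3/2}\big((Y')^{-1/2}\big)''$, which may be cut off outside a bounded interval.
The substitution is unitary between the weighted spaces and is an isomorphism of the
unweighted ones. It preserves the characteristics and conditions 1)--3) of
Definition~\ref{d.solution}. It remains to apply Theorem~\ref{t.main} and
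Corollary~\ref{c.spaces}.
\end{proof}

\begin{cor}\label{c.LB}
The root functions of the Tricomi problem for the operator
$-\sgn y\,\partial_x^2-\partial_y^2$ are complete in $L^2(\cD)$.
\end{cor}

This operator is often defined as the closure $T_0$ in $L^2(\cD)$ of its restriction to
the functions of $C^2(\overline\cD)$ vanishing on $\sigma\cup\Gamma$. We have
$T_0\subset T$, and the spectrum of $T$ is discrete. If the resolvent set of $T_0$ is not
empty, the two operators have a common regular point and therefore coincide.

Our last example shows that Corollary~\ref{c.LB} lies outside the scope of the method of
rays of minimal growth, that is, of rays along which
$\|R(\lambda)\|=O(|\lambda|^{-1})$.

\begin{exmp}\label{ex.rays}
Let $K=\sgn y$. In the coordinates $s_1=x+y$, $s_2=x-y$ we have
$\cD_-=\{0<s_1<s_2<1\}$, and there $T=4\partial_{s_1}\partial_{s_2}$. Take a non-zero
$\phi\in C^\infty_{\mathrm{comp}}(1/8,1/4)$ and a smooth $\chi$ which equals $0$ for
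$s_2<1/2$ and $1$ for $s_2>3/4$. For $\lambda$ on a non-real ray put
$\kappa=|\lambda|^{1/2}\sgn\Im\lambda$ and
$$
u=\phi(s_1)\chi(s_2)\exp\Big(i\kappa s_1+\frac{\lambda}{4i\kappa}(s_2-1)\Big)
\quad\text{in }\cD_-,\qquad u=0\quad\text{in }\cD_+.
$$
Then $u$ belongs to the domain of $T$, and the exponential factor solves the homogeneous
equation. Since $\Re(\lambda/(4i\kappa))\ge c|\lambda|^{1/2}$, the terms of
$(T-\lambda)u$ which contain $\chi'$ are exponentially small. The remaining term has norm
at most $C|\lambda|^{1/2}\|u\|$. Hence $\|R(\lambda)\|\ge c|\lambda|^{-1/2}$ at all large
regular points of the ray, and no non-real ray is of minimal growth.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{Agmo62}
S. Agmon, \emph{On the eigenfunctions and on the eigenvalues of general elliptic boundary
value problems}, Comm. Pure Appl. Math. \textbf{15} (1962), 119--147.

\bibitem{Anti93}
E. V. Antipova, \emph{On the incompleteness of the system of root functions of the Tricomi
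problem for the Lavrent'ev--Bitsadze equation}, Differ. Uravn. \textbf{29} (1993),
1451--1452.

\bibitem{Benn01}
C. Bennewitz, \emph{A proof of the local Borg--Marchenko theorem}, Comm. Math. Phys.
\textbf{218} (2001), 131--132.

\bibitem{BimeKalm03}
M. A. Bimenov and T. Sh. Kal'menov, \emph{A test for the completeness of the root vectors
in the Tricomi problem}, Differ. Equ. \textbf{39} (2003), 1503--1505.

\bibitem{DunfSchw63}
N. Dunford and J. T. Schwartz, \emph{Linear Operators, Part II}, Interscience, New York,
1963.

\bibitem{Fava11}
A. Favaron, \emph{$L^2$ estimates for the eigenfunctions corresponding to real eigenvalues
of the Tricomi operator}, Commun. Contemp. Math. \textbf{13} (2011), 1009--1056.

\bibitem{Horm85}
L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III},
Springer, Berlin, 1985.

\bibitem{Kalm77}
T. Sh. Kal'menov, \emph{The spectrum of the Tricomi problem for the Lavrent'ev--Bitsadze
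equation}, Differ. Uravn. \textbf{13} (1977), 1418--1425.

\bibitem{Keld51}
M. V. Keldysh, \emph{On the eigenvalues and eigenfunctions of certain classes of
non-self-adjoint equations}, Dokl. Akad. Nauk SSSR \textbf{77} (1951), 11--14.

\bibitem{LupoPayn00}
D. Lupo and K. R. Payne, \emph{Existence of a principal eigenvalue for the Tricomi
problem}, Electron. J. Differ. Equ., Conf. \textbf{05} (2000), 173--180.

\bibitem{Mark88}
A. S. Markus, \emph{Introduction to the Spectral Theory of Polynomial Operator Pencils},
Amer. Math. Soc., Providence, RI, 1988.

\bibitem{Mois88}
E. I. Moiseev, \emph{Equations of Mixed Type with a Spectral Parameter}, Moscow Univ.
Press, Moscow, 1988 (Russian).

\bibitem{Mois89a}
E. I. Moiseev, \emph{Disposition of the spectrum of the Tricomi problem for the
Lavrent'ev--Bitsadze equation}, Differ. Uravn. \textbf{25} (1989), 97--106.

\bibitem{Mois89b}
E. I. Moiseev, \emph{Completeness of a system of root functions of the Tricomi problem for
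the Lavrent'ev--Bitsadze equation}, Differ. Uravn. \textbf{25} (1989), 170--172.

\bibitem{MoisMogi05}
E. I. Moiseev and M. Mogimi, \emph{On the completeness of eigenfunctions of the Tricomi
problem for a degenerate equation of mixed type}, Differ. Equ. \textbf{41} (2005),
1462--1466.

\bibitem{Pono77}
S. M. Ponomarev, \emph{On the eigenvalue problem for the Lavrent'ev--Bitsadze equation},
Dokl. Akad. Nauk SSSR \textbf{233} (1977), 39--40.

\bibitem{Sabi15}
Yu. K. Sabitova, \emph{On location of the spectrum of the Tricomi problem}, Siberian
Math. J. \textbf{56} (2015), 160--176.

\bibitem{ShlaTark13}
A. Shlapunov and N. Tarkhanov, \emph{On completeness of root functions of Sturm--Liouville
problems with discontinuous boundary operators}, J. Differential Equations \textbf{255}
(2013), 3305--3337; numbering as in arXiv:1904.06045.

\bibitem{Tric23}
F. Tricomi, \emph{Sulle equazioni lineari alle derivate parziali di secondo ordine, di
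tipo misto}, Atti Accad. Naz. Lincei Mem. (5) \textbf{14} (1923), 134--247.

\end{thebibliography}

\end{document}
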